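\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Non-squeezing via the coupling constant]{Non-squeezing for the cubic nonlinear Schr\"odinger equation on $\R^2$ via the coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Killip, Visan, and Zhang showed that the defocusing cubic Schr\"odinger flow on $L^2(\R^2)$ cannot carry a ball into a cylinder of smaller radius. We give a short proof of their theorem.

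The idea is to fix the time and let the coupling constant grow from $0$ to $1$. The final state then obeys a Hamiltonian ordinary differential equation on $L^2$, whose vector field is smooth, bounded on balls, and weakly continuous. The ordinary Galerkin method therefore connects it to Gromov's theorem. Apart from that theorem and Dodson's space-time bound, we use only the dispersive and Strichartz estimates. No truncated Schr\"odinger equation has to be analyzed.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{NLS}\tag{NLS}
iu_t+\Delta u=|u|^2u, \qquad u:\R\times\R^2\to\C .
\end{equation}
Its symplectic phase space is $L^2(\R^2)$, whose norm is both conserved by the flow and invariant under the scaling symmetry. We use the following conventions.

\begin{defn}
Inner products are $\C$-linear in their second argument. A complex Hilbert space carries the symplectic form $\omega(f,g)=-\Im\langle f,g\rangle$. The \emph{Hamiltonian vector field} of a real-valued function $K$ is the field $X$ for which $dK[g]=\omega(g,X)$ for all $g$.
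\end{defn}

Two deep theorems are taken as known, just as they are in \cite{KVZ}. The first provides the flow.

\begin{thm}[Dodson, \cite{Dodson}]\label{T:Dodson}
Each $u_0\in L^2(\R^2)$ is the initial value of a unique global solution $u\in C(\R;L^2(\R^2))\cap L^4(\R\times\R^2)$ of \eqref{NLS}, and $\|u(t)\|_2=\|u_0\|_2$ for all $t$. For every $M>0$ there is $C(M)<\infty$ such that
\[
\|u\|_{L^4(\R\times\R^2)}\le C(M) \qtq{whenever} \|u_0\|_2\le M.
\]
\end{thm}

The second is non-squeezing in finite dimensions.

\begin{thm}[Gromov, \cite{Gromov}]\label{T:Gromov}
Let $\Psi$ be a smooth symplectomorphism of a finite-dimensional complex Hilbert space $\cH$. Let $z,l\in\cH$ with $\|l\|=1$, let $\alpha\in\C$, and let $0<\rho<R$. Then some $w\in\cH$ with $\|w-z\|<R$ satisfies $|\langle l,\Psi(w)\rangle-\alpha|>\rho$.
\end{thm}

Our purpose is to give a short proof of the following result, which is Theorem~1.4 of \cite{KVZ}. (Numbered references to \cite{KVZ} are to the arXiv version of June 2016.)

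\begin{thm}[Non-squeezing; Killip--Visan--Zhang]\label{T:nsqz}
Let $z_*,l\in L^2(\R^2)$ with $\|l\|_2=1$, let $\alpha\in\C$, and let $T>0$ and $0<r<R<\infty$. Then \eqref{NLS} has a solution $u$ with
\[
\|u(0)-z_*\|_2<R \qtq{and} |\langle l,u(T)\rangle-\alpha|>r .
\]
\end{thm}

\subsection{Prior work}
Non-squeezing for Hamiltonian PDE goes back to Kuksin \cite{Kuksin}, who treated compact perturbations of linear flows by Galerkin approximation. Bourgain \cite{Bourgain} handled the cubic NLS on the circle, where such compactness is absent, and saw that it suffices to approximate the flow in the weak topology. His strategy was carried over to KdV in \cite{CKSTT}. For a critical Klein--Gordon equation, Mendelson \cite{Mendelson} obtained a long-time result conditional on space-time bounds for both the equation and its frequency truncations.

The proof of Theorem~\ref{T:nsqz} in \cite{KVZ} also truncates the nonlinearity in frequency. Dodson's theorem says nothing about the truncated equation, so the authors design a slowly varying cutoff and prove new space-time bounds by induction on the mass. They remove the cutoff with a nonlinear profile decomposition. To reach finite dimensions, they compare the plane with large tori, on which they establish Strichartz estimates and a stability theory. Related schemes treat the cubic NLS on the line \cite{KVZ:line}, KdV on the line \cite{Ntekoume}, and the quintic NLS on the line \cite{MSZ}.

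A second line of work does the symplectic geometry directly in Hilbert space. Abbondandolo and Majer \cite{AM} use convex duality, and Sukhov and Tumanov \cite{ST} use pseudoholomorphic discs. Building on the latter approach, Cicmilovi\'c \cite{Cic} proves an abstract non-squeezing theorem in infinite dimensions and recovers from it the known results for mass-subcritical and mass-critical NLS. (This description is based on summaries of the thesis, including that in \cite{Abb}, rather than on its full text.) Some hypothesis on the map is indispensable: Abbondandolo \cite{Abb} has recently constructed a smooth symplectomorphism of Hilbert space that does squeeze a ball.

The proof below needs neither estimates for a truncated PDE nor symplectic topology in infinite dimensions.

\subsection{Finite-dimensional approximation}
Fix $T>0$ for the rest of the paper, and let $\Phi:u(0)\mapsto u(T)$ be the flow map of \eqref{NLS}. Theorem~\ref{T:nsqz} will follow at once from the next statement.

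\begin{thm}[Approximation by symplectic maps]\label{T:approx}
Let $\cH_1\subseteq\cH_2\subseteq\cdots$ be any finite-dimensional complex subspaces of $L^2(\R^2)$ with dense union, and let $P_n$ be the orthogonal projection onto $\cH_n$. There are smooth norm-preserving symplectomorphisms $\Psi_n:\cH_n\to\cH_n$ such that
\begin{equation}\label{E:approx}
\lim_{n\to\infty}\ \sup_{\|f\|_2\le M}\ \bigl|\bigl\langle l,\ \Psi_n(P_ne^{iT\Delta}f)-\Phi(f)\bigr\rangle\bigr|=0
\end{equation}
for every $M>0$ and every $l\in L^2(\R^2)$.
\end{thm}

This takes the place of Theorems~1.5 and~1.6 of \cite{KVZ}. Those theorems concern a particular truncated equation on a torus. They have an interest of their own, and we do not reprove them. Our maps $\Psi_n$ are built from exact solutions of \eqref{NLS}, so they are not a numerical scheme.

\subsection{Outline of proof}
A frequency cutoff takes us outside the scope of Theorem~\ref{T:Dodson}. A change of coupling constant does not: if
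\begin{equation}\label{NLSl}\tag{$\text{NLS}_\lambda$}
iu_t+\Delta u=\lambda|u|^2u, \qquad 0\le\lambda\le1,
\end{equation}
then $\sqrt\lambda\,u$ solves \eqref{NLS} and has no larger mass. The time-$T$ maps $\Phi_\lambda$ of these equations join $\Phi_0=e^{iT\Delta}$ to $\Phi_1=\Phi$. We regard $\lambda$ as the evolution parameter. The curves $\lambda\mapsto\Phi_\lambda(f)$ solve Hamilton's equation for
\[
K(\lambda,w)=\frac14\int_0^T\!\!\int_{\R^2}|u|^4\,dx\,dt, \qtq{where $u$ solves \eqref{NLSl} with} u(T)=w.
\]
Unlike the energy, $K$ is finite and smooth on all of $L^2$. By Dodson's theorem, its vector field is bounded on balls. The map $\Psi_n$ is the time-one flow of the restriction of $K$ to $\cH_n$. This flow conserves mass, so its trajectories stay in a ball on which the vector field is already known to be bounded. Thus stability of the approximation is automatic.

Convergence follows from weak continuity of the vector field. Criticality rules out local compactness in $L^4_{t,x}$, but we need only convergence almost everywhere, together with uniqueness.

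The individual tools are not new. That the derivative of a Hamiltonian flow in a parameter is generated by the integral of the perturbation along orbits is classical in finite dimensions; see \cite{DLS} for its use in perturbation theory. Since $\Phi_\lambda(f)=\lambda^{-1/2}\Phi(\lambda^{1/2}f)$, our path is a reparametrization of the one in Alexander's trick, whose validity in Hilbert space is noted in \cite{Abb}. Smooth dependence on the data is standard; compare \cite{CG}. Weak continuity of $\Phi$ is Theorem~6.1 of \cite{KVZ}. We derive it by the compactness and uniqueness method used in \cite{GM,CK} and \cite[\S4]{KVZ:line}. The contribution of this note is the observation that one should truncate the evolution in $\lambda$ rather than the evolution in $t$.

Section~\ref{S:2} collects linear facts and Section~\ref{S:3} treats \eqref{NLSl}. Section~\ref{S:4} studies the flow in $\lambda$, and Section~\ref{S:5} proves the two theorems.

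\section{Preliminaries}\label{S:2}

Put $I=[0,T]$ and $\cL=i\partial_t+\Delta$. We write $L^2=L^2(\R^2)$ and $L^p_{t,x}=L^p(I\times\R^2)$. All derivatives of maps between Banach spaces are taken over $\R$. The nonlinearity $F(z)=|z|^2z$ has derivative $F'(z)\zeta=2|z|^2\zeta+z^2\bar\zeta$, which obeys
\begin{equation}\label{E:F'}
|F'(z)\zeta|\le3|z|^2|\zeta| \qtq{and} \Re\bigl(\bar\eta\,F'(z)\zeta\bigr)=\Re\bigl(\,\overline{F'(z)\eta}\;\zeta\bigr).
\end{equation}

We recall the basic estimates for the free propagator; see \cite[Chapter~2]{Caz}. The kernel of $e^{it\Delta}$ has modulus $(4\pi|t|)^{-1}$, and
\begin{equation}\label{E:disp}
\|e^{it\Delta}f\|_4\lesssim|t|^{-1/2}\|f\|_{4/3}.
\end{equation}
If $J$ is an interval, $t_0\in J$, $f\in L^2$, and $G\in L^{4/3}(J\times\R^2)$, then
\begin{equation}\label{E:Duhamel}
v(t)=e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds
\end{equation}
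belongs to $C(J;L^2)$, solves $\cL v=G$, and obeys the Strichartz inequality
\begin{equation}\label{E:Str}
\sup_{t\in J}\|v(t)\|_2+\|v\|_{L^4(J\times\R^2)}\le C_0\bigl(\|f\|_2+\|G\|_{L^{4/3}(J\times\R^2)}\bigr)
\end{equation}
with an absolute constant $C_0$.

\begin{defn}
Let $\cE$ be the space of functions of the form \eqref{E:Duhamel} with $J=I$, normed by
\[
\|v\|_\cE=\|v(0)\|_2+\|\cL v\|_{L^{4/3}_{t,x}} .
\]
\end{defn}

The choice of $t_0\in I$ does not affect this space. It is isomorphic to $L^2\times L^{4/3}_{t,x}$ and hence reflexive. By \eqref{E:Str}, the inclusion $\cE\to L^4_{t,x}$ and the evaluations $v\mapsto v(t)\in L^2$ are bounded. For $h,v\in\cE$ we have Green's identity
\begin{equation}\label{E:Green}
\omega\bigl(h(T),v(T)\bigr)-\omega\bigl(h(0),v(0)\bigr)=\Re\iint_{I\times\R^2}\bigl(\bar h\,\cL v-\overline{\cL h}\,v\bigr)\,dx\,dt .
\end{equation}
Indeed, when the initial data and forcing terms lie in $C^\infty_c$, this follows by differentiating $\langle h(t),v(t)\rangle$. Such pairs are dense in $\cE\times\cE$, and both sides are continuous there.

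\begin{lem}[Linear equations with a potential]\label{L:lin}
Let $A$ be a measurable function on $I\times\R^2$, with values in the $\R$-linear maps of $\C$, such that $\|A\|_{L^2_{t,x}}\le a$. Given $t_0\in I$, $f\in L^2$, and $G\in L^{4/3}_{t,x}$, the problem
\[
\cL v=Av+G,\qquad v(t_0)=f
\]
has exactly one solution $v\in\cE$, and $\|v\|_\cE\lesssim_a\|f\|_2+\|G\|_{L^{4/3}_{t,x}}$.
\end{lem}

\begin{proof}
Cut $I$ at $t_0$, and then further, into $O(1+a^2)$ intervals $J$ on each of which $\|A\|_{L^2(J\times\R^2)}\le(2C_0)^{-1}$. Prescribe $v$ at an endpoint $t_J$ of such an interval. By \eqref{E:Str} and H\"older's inequality $\|Av\|_{4/3}\le\|A\|_2\|v\|_4$, the Duhamel map is a contraction of $L^4(J\times\R^2)$ with constant $\frac12$. Its unique fixed point satisfies
\[
\sup_{t\in J}\|v(t)\|_2+\|v\|_{L^4(J\times\R^2)}\le2C_0\bigl(\|v(t_J)\|_2+\|G\|_{L^{4/3}_{t,x}}\bigr).
\]
Proceeding outward from $t_0$ gives existence, uniqueness, and bounds in $L^\infty_tL^2_x$ and $L^4_{t,x}$. The equation then bounds $\cL v$ in $L^{4/3}_{t,x}$.
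\end{proof}

The next lemma is a qualitative form of local smoothing.

\begin{lem}[Local compactness]\label{L:cpt}
If $v_n\wto v$ weakly in $\cE$, then a subsequence converges to $v$ almost everywhere on $I\times\R^2$.
\end{lem}

\begin{proof}
We may take $v=0$. By a diagonal argument, it is enough to show that $v_n\to0$ in $L^1(I\times\Omega)$ for each disc $\Omega\subset\R^2$.

First, the operator $S:L^2\to L^2(I\times\Omega)$ that restricts $e^{it\Delta}f$ to $I\times\Omega$ is compact. To see this, write
\[
SS^*g(t)=\mathbf 1_\Omega\int_Ie^{i(t-s)\Delta}\bigl[\mathbf 1_\Omega\,g(s)\bigr]\,ds .
\]
The region $|t-s|\le\delta$ contributes an operator of norm at most $2\delta$, since $e^{it\Delta}$ is unitary. The rest has a bounded kernel on a set of finite measure, so it is Hilbert--Schmidt. Letting $\delta\to0$ shows that $SS^*$ is compact, and hence so is $S$.

Now divide $I$ into finitely many intervals $[t_k,t_{k+1}]$ of length at most $\delta$. For $t_k\le t<t_{k+1}$,
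\[
v_n(t)=e^{i(t-t_k)\Delta}v_n(t_k)+e_n(t), \qquad e_n(t):=-i\int_{t_k}^te^{i(t-s)\Delta}\cL v_n(s)\,ds .
\]
For each $k$ we have $v_n(t_k)\wto0$ in $L^2$, so the first term tends to zero in $L^2(I\times\Omega)$ by compactness of $S$. For the second, \eqref{E:disp} gives
\[
\int_I\|e_n(t)\|_4\,dt\lesssim\int_I\int_s^{s+\delta}\frac{\|\cL v_n(s)\|_{4/3}}{(t-s)^{1/2}}\,dt\,ds\lesssim\delta^{1/2}\,T^{1/4}\|v_n\|_\cE .
\]
Therefore $\limsup_n\|v_n\|_{L^1(I\times\Omega)}\lesssim_{\Omega,T}\delta^{1/2}\sup_n\|v_n\|_\cE$, and $\delta>0$ is arbitrary.
\end{proof}

We will combine this with a standard fact: a bounded sequence in $L^{4/3}_{t,x}$ that converges almost everywhere also converges weakly to the same limit.

\section{Well-posedness with a variable coupling constant}\label{S:3}

A map on $[0,1]\times L^2$ is called smooth if it is locally the restriction of a smooth map on an open subset of $\R\times L^2$.

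\begin{prop}\label{P:wp}
Fix $t_0\in I$. For every $\lambda\in[0,1]$ and $f\in L^2$, equation \eqref{NLSl} has exactly one solution $u\in\cE$ with $u(t_0)=f$. Moreover:
\begin{enumerate}
\item[(i)] $\|u(t)\|_2=\|f\|_2$ on $I$, and $\|u\|_\cE\lesssim_M1$ uniformly for $\lambda\in[0,1]$ and $\|f\|_2\le M$.
\item[(ii)] The map $(\lambda,f)\mapsto u$ is smooth from $[0,1]\times L^2$ to $\cE$.
\item[(iii)] If $\lambda$ is fixed and $f_n\wto f$ in $L^2$, then the solutions satisfy $u_n\wto u$ in $\cE$.
\end{enumerate}
\end{prop}

\begin{proof}
The difference of two solutions $u_1,u_2\in\cE$ solves $\cL v=Av$ with
\[
A=\lambda\int_0^1F'\bigl(u_2+\theta(u_1-u_2)\bigr)\,d\theta\in L^2_{t,x},
\]
so uniqueness follows from Lemma~\ref{L:lin}.

For $\lambda=0$, existence and (i) are clear. For $\lambda>0$ and $\|f\|_2\le M$, let $U$ be the solution of \eqref{NLS} with $U(t_0)=\sqrt\lambda\,f$, and set $u=U/\sqrt\lambda$. Then $u\in\cE$ solves \eqref{NLSl} and conserves mass. It also solves $\cL u=|U|^2u$, and Theorem~\ref{T:Dodson} bounds the potential $|U|^2$ by $C(M)^2$ in $L^2_{t,x}$. Lemma~\ref{L:lin} now gives (i).

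For (ii), consider the continuous polynomial map
\[
\R\times\cE\to L^2\times L^{4/3}_{t,x},\qquad(\lambda,u)\mapsto\bigl(u(t_0),\ \cL u-\lambda F(u)\bigr).
\]
Its derivative in $u$ is $h\mapsto(h(t_0),\,\cL h-\lambda F'(u)h)$, which is an isomorphism by Lemma~\ref{L:lin}. Near any $(\lambda,f)\in[0,1]\times L^2$, the implicit function theorem yields a smooth family of solutions. By uniqueness, these are the solutions constructed above.

For (iii), note that $u_n$ is bounded in $\cE$ by (i). By reflexivity and Lemma~\ref{L:cpt}, every subsequence has a further subsequence that converges to some $\tilde u$, weakly in $\cE$ and almost everywhere. Along it, $F(u_n)$ is bounded in $L^{4/3}_{t,x}$ and tends to $F(\tilde u)$ almost everywhere, hence weakly. Thus $\cL\tilde u=\lambda F(\tilde u)$ and $\tilde u(t_0)=f$. Uniqueness gives $\tilde u=u$.
\end{proof}

\section{The flow in the coupling constant}\label{S:4}

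Let $\Phi_\lambda:u(0)\mapsto u(T)$ be the flow map of \eqref{NLSl}. By Proposition~\ref{P:wp}, applied with $t_0=0$ and $t_0=T$, this is a norm-preserving bijection of $L^2$, and both $\Phi_\lambda(f)$ and $\Phi_\lambda^{-1}(f)$ are smooth in $(\lambda,f)$.

Given $\lambda\in[0,1]$ and $w\in L^2$, define $u\in\cE$ by Proposition~\ref{P:wp}, and then $v\in\cE$ by Lemma~\ref{L:lin}, as the solutions of
\begin{alignat}{2}
\cL u&=\lambda F(u), &\qquad u(T)&=w,\label{E:u}\\
\cL v&=\lambda F'(u)v+F(u), &\qquad v(0)&=0.\label{E:v}
\end{alignat}
Note that the two conditions are imposed at opposite ends of $I$. Set
\[
K(\lambda,w):=\tfrac14\|u\|_{L^4_{t,x}}^4 \qtq{and} X(\lambda,w):=v(T).
\]

\begin{prop}\label{P:X}
The maps $K$ and $X$ are smooth on $[0,1]\times L^2$ and have the following properties.
\begin{enumerate}
\item[(a)] $\partial_\lambda\Phi_\lambda(f)=X(\lambda,\Phi_\lambda(f))$ for all $f\in L^2$, and $\Re\langle w,X(\lambda,w)\rangle=0$.
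\item[(b)] $X(\lambda,\cdot)$ is the Hamiltonian vector field of $K(\lambda,\cdot)$.
\item[(c)] $\|X(\lambda,w)\|_2\lesssim_M1$ uniformly for $\lambda\in[0,1]$ and $\|w\|_2\le M$.
\item[(d)] If $w_n\wto w$ in $L^2$, then $X(\lambda,w_n)\wto X(\lambda,w)$ in $L^2$ for each $\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Differentiate \eqref{NLSl} in $\lambda$, holding $u(0)=f$ fixed. The derivative $\partial_\lambda u\in\cE$ solves \eqref{E:v}, and $u$ solves \eqref{E:u} with $w=\Phi_\lambda(f)$. Evaluating at $t=T$ gives the first identity. The second follows by differentiating $\|\Phi_\lambda(f)\|_2^2=\|f\|_2^2$, since $\Phi_\lambda$ is onto. We also see that $X(\lambda,\cdot)=(\partial_\lambda\Phi_\lambda)\circ\Phi_\lambda^{-1}$, so $X$ is smooth. Smoothness of $K$ follows from Proposition~\ref{P:wp}(ii).

(b) Let $h\in\cE$ be the derivative of the solution of \eqref{E:u} with respect to $w$, in the direction $g\in L^2$. Then $\cL h=\lambda F'(u)h$ and $h(T)=g$. Apply \eqref{E:Green} to $h$ and $v$. The boundary term at $t=0$ vanishes because $v(0)=0$, and the two terms containing $F'(u)$ cancel by \eqref{E:F'}. What remains is
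\[
\omega\bigl(g,X(\lambda,w)\bigr)=\Re\iint_{I\times\R^2}\bar h\,F(u)\,dx\,dt=d_wK(\lambda,w)[g].
\]

(c) By Proposition~\ref{P:wp}(i), we have $\|F'(u)\|_{L^2_{t,x}}+\|F(u)\|_{L^{4/3}_{t,x}}\lesssim_M1$. Lemma~\ref{L:lin} then gives $\|v\|_\cE\lesssim_M1$.

(d) Let $u_n,v_n$ solve \eqref{E:u} and \eqref{E:v} with $w_n$ in place of $w$. Then $u_n\wto u$ in $\cE$ by Proposition~\ref{P:wp}(iii), and $v_n$ is bounded in $\cE$ by the proof of (c). By Lemma~\ref{L:cpt}, every subsequence has a further subsequence along which $v_n\wto\tilde v$ in $\cE$ and $(u_n,v_n)\to(u,\tilde v)$ almost everywhere. Along it, $\lambda F'(u_n)v_n+F(u_n)$ is bounded in $L^{4/3}_{t,x}$ and tends to $\lambda F'(u)\tilde v+F(u)$ almost everywhere, hence weakly. So $\tilde v$ solves \eqref{E:v}, and $\tilde v=v$ by Lemma~\ref{L:lin}. It follows that $v_n(T)\wto v(T)$.
\end{proof}

\section{Proofs of Theorems \ref{T:nsqz} and \ref{T:approx}}\label{S:5}

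\begin{proof}[Proof of Theorem~\ref{T:approx}]
Consider the ordinary differential equation
\begin{equation}\label{E:Gal}
\frac{dw}{d\lambda}=P_nX(\lambda,w),\qquad w\in\cH_n,\quad0\le\lambda\le1.
\end{equation}
For $g\in\cH_n$ we have $\langle g,P_nX\rangle=\langle g,X\rangle$. So by Proposition~\ref{P:X}(b), this is Hamilton's equation for the smooth function $K|_{[0,1]\times\cH_n}$. By Proposition~\ref{P:X}(a), it conserves $\|w\|_2$. Its solutions therefore exist on all of $[0,1]$, and $\Psi_n:w(0)\mapsto w(1)$ is a smooth norm-preserving symplectomorphism of $\cH_n$.

Suppose that \eqref{E:approx} fails for some $M$ and $l$. Then there are $\eps>0$ and functions $f_n$ with $\|f_n\|_2\le M$ such that, along a subsequence,
\begin{equation}\label{E:bad}
\bigl|\langle l,\ w_n(1)-\Phi(f_n)\rangle\bigr|\ge\eps ,
\end{equation}
where $w_n$ solves \eqref{E:Gal} with $w_n(0)=P_ne^{iT\Delta}f_n$. We may assume that $f_n\wto f$. Then $w_n(0)\wto e^{iT\Delta}f$, because $P_n\to1$ strongly.

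The curves $w_n$ lie in the closed ball of radius $M$, which is compact and metrizable in the weak topology. By Proposition~\ref{P:X}(c), they are uniformly Lipschitz in norm. The Arzel\`a--Ascoli theorem thus provides a subsequence such that $w_n(\lambda)\wto w(\lambda)$ for every $\lambda\in[0,1]$. The limit $w$ is also Lipschitz in norm. For $g\in\cH_m$ and $n\ge m$,
\[
\langle g,w_n(\lambda)-w_n(0)\rangle=\int_0^\lambda\bigl\langle g,X(\mu,w_n(\mu))\bigr\rangle\,d\mu .
\]
Parts (c) and (d) of Proposition~\ref{P:X} allow us to let $n\to\infty$ by dominated convergence. Since $\bigcup_m\cH_m$ is dense and $\mu\mapsto X(\mu,w(\mu))$ is continuous in norm, we obtain
\[
w(\lambda)=e^{iT\Delta}f+\int_0^\lambda X(\mu,w(\mu))\,d\mu .
\]
By Proposition~\ref{P:X}(a), the curve $\lambda\mapsto\Phi_\lambda(f)$ solves the same equation. As $X$ is smooth, it is locally Lipschitz, so the two curves coincide. Hence $w_n(1)\wto\Phi(f)$. But $\Phi(f_n)\wto\Phi(f)$ as well, by Proposition~\ref{P:wp}(iii). This contradicts \eqref{E:bad}.
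\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nsqz}]
Choose the spaces $\cH_n$ so that $\cH_1$ contains $l$ and $e^{iT\Delta}z_*$. Put $M=\|z_*\|_2+R$ and $\eps=(R-r)/2$, and fix $n$ for which the supremum in \eqref{E:approx} is less than $\eps$. Theorem~\ref{T:Gromov}, applied to $\Psi_n$ with $\rho=r+\eps$, gives $w\in\cH_n$ such that
\[
\|w-e^{iT\Delta}z_*\|_2<R \qtq{and} |\langle l,\Psi_n(w)\rangle-\alpha|>r+\eps .
\]
Let $u$ solve \eqref{NLS} with $u(0)=e^{-iT\Delta}w$. Then $\|u(0)-z_*\|_2<R$, and so $\|u(0)\|_2\le M$. Since $P_ne^{iT\Delta}u(0)=w$, our choice of $n$ yields
\[
|\langle l,u(T)\rangle-\alpha|\ge|\langle l,\Psi_n(w)\rangle-\alpha|-\eps>r. \qedhere
\]
\end{proof}

\end{document}
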